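# Argyres–Douglas Theories with Degenerate Irregular Singularities in All Lie Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Coulomb branch of the six dimensional $(2,0)$ theory of any ADE type, twisted or not, on a sphere with a full regular singularity and an arbitrary scale invariant irregular singularity. The leading coefficient of the Higgs field need not be regular. We prove that the Coulomb branch is always an affine space with a scale invariant special Kähler structure, and we give its spectrum by a single formula. Every relevant or marginal operator is shown to pair with a coupling. Closed formulas for the central charges $a$ and $c$ are derived from the discriminant. The results include eleven infinite exceptional series at pole orders that admit no regular semisimple coefficient.

## 1 Introduction

Argyres–Douglas (AD) theories are four dimensional $\mathcal N=2$ superconformal theories whose Coulomb branch operators usually have fractional dimensions [2]. Many arise from a six dimensional $(2,0)$ theory on a punctured Riemann surface, and their low energy physics is then governed by a Hitchin system [3]. Xie [1] classified the configurations of type $A$: the surface is a sphere, with one irregular singularity and at most one regular singularity. He computed the spectra, and the central charges for some subfamilies. He left open which singularities with degenerate eigenvalues give conformal theories.

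Later work depends on whether the leading coefficient $T$ of the Higgs field is regular. For regular semisimple $T$, the spectra and central charges are known in all types, including twisted ones [4, 5], and the Hitchin system is studied mathematically in [6]. For degenerate $T$, type $A$ is understood through Newton polygons [7, 8, 10, 11], and other classical cases are treated in [8, 9]. Xie and Ye [8] proposed that degenerate coefficients give conformal theories in every type, and discussed examples of type $E$. We know of no general formula for these theories. The difficulty is that a degenerate $T$ imposes nonlinear relations among the coefficients of the Casimirs, and one has to know whether those relations are independent.

We prove that they always are. Let the Higgs field behave as $Tz^\nu\,dz/z$ at infinity, and place a full regular singularity at $z=0$. Let $\mathfrak l$ be the centralizer of $T$ in $\mathfrak g$. Denote the degrees of the basic invariants of $\mathfrak g$ and $\mathfrak l$ by $d_i$ and $e_j$, and their monodromy exponents by $\epsilon_i$ and $\eta_j$. Denote the manifest flavor algebra by $\mathfrak f$. These are defined in section 3. For every allowed pair $(\nu,T)$ we find the following.

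1. The Coulomb branch is $\mathbb C^n$, and its spectrum is the difference of multisets
$$\Big\{d_i-\tfrac s\nu:\ s\in\epsilon_i+\mathbb Z,\ 0<s<\nu d_i\Big\}\ \setminus\ \Big\{e_j-\tfrac s\nu:\ s\in\eta_j+\mathbb Z,\ 0\le s<\nu e_j\Big\}.\tag{1.1}$$

2. All dimensions exceed one. Operators of dimension $\Delta\le2$ are equal in number to couplings of dimension $2-\Delta$.

3. The Coulomb branch carries a nondegenerate, scale invariant special Kähler structure.

4. If $h$ is the Coxeter number of $\mathfrak g$, and $\mathfrak l_k$ are the simple factors of $\mathfrak l$ with Coxeter numbers $h_k$, then
$$12c=\nu\Big(h\dim\mathfrak g-\sum_k h_k\dim\mathfrak l_k\Big)-\dim\mathfrak f.\tag{1.2}$$
The central charge $a$ is given by (4.6).

The first three statements are theorems about the Hitchin base. The fourth is a physical derivation based on the Shapere–Tachikawa formula, and its inputs are stated in sections 2 and 4.4.

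Section 2 recalls the properties expected of an AD theory. Section 3 lists the singularities and proves the lemma on which the rest depends. Section 4 derives the four results. Section 5 works out the exceptional series, section 6 compares with known theories, and section 7 concludes.

## 2 Generalities

Scaling dimensions are fixed by giving the Seiberg–Witten differential $\lambda$ dimension one. In an interacting theory the Coulomb branch operators have $\Delta>1$, and each operator with $\Delta\le 2$ must be accompanied by a coupling of dimension $2-\Delta$ [2]. This pairing is the test of conformality used in [1].

The periods of $\lambda$ must also define a special Kähler structure. The $A$-periods should be local coordinates, and the derivatives of the $B$-periods with respect to them should form a symmetric matrix with positive imaginary part.

For a theory of rank $n$, the formulas of Shapere and Tachikawa [12] read
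$$4(2a-c)=\sum_\Delta(2\Delta-1),\qquad 12c=2n+[\mathrm{Disc}].\tag{2.1}$$
Here $[\mathrm{Disc}]=4R(B)$ is the dimension of the polynomial in Coulomb branch operators and masses that vanishes once for each massless hypermultiplet. We take it that no hypermultiplet is massless at a generic point when the masses are generic.

## 3 Irregular singularities with arbitrary leading coefficient

### 3.1 The list of singularities

Let $\mathfrak g$ be simple of type ADE, with rank $r$, Cartan subalgebra $\mathfrak t$, roots $R$ and Weyl group $W$. Let $\sigma$ be a diagram automorphism, possibly trivial. Choose basic invariants $f_i$ of degree $d_i$ with
$$f_i(\sigma x)=e^{2\pi i\epsilon_i}f_i(x),\qquad 0\le\epsilon_i<1.$$

Write the diagonalized Higgs field as $\lambda=\varphi(z)\,dz/z$. The function $\varphi$ takes values in $\mathfrak t$, has dimension one, and changes by an element of $W\sigma$ around $z=0$. Thus $\varphi_i=f_i(\varphi)$ is a finite sum of powers $z^s$ with $s\in\epsilon_i+\mathbb Z$.

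The growing terms of $\varphi$ at infinity define the irregular singularity. Terms with different exponents scale differently, so a scale invariant singularity has only one:
$$\varphi=Tz^\nu+\chi(z),\qquad \chi\text{ bounded},\qquad [z]=1/\nu.\tag{3.1}$$
The order of the pole is $\nu+1$, with $\nu>0$ rational. The monodromy condition is
$$T\neq0,\qquad wT=e^{2\pi i\nu}T\quad\text{for some }w\in W\sigma.\tag{3.2}$$

The solutions of (3.2) are known [13, 14]. By Springer's theorem they form the $W$-orbit of one eigenspace, with the origin removed. The dimension of that eigenspace is the number of $i$ with $\nu d_i\equiv\epsilon_i$, where congruences are always modulo $\mathbb Z$. We allow every solution.

The centralizer $\mathfrak l$ of $T$ is a proper Levi subalgebra, with roots $R_{\mathfrak l}$. Its Weyl group $W_{\mathfrak l}$ is the stabilizer of $T$. The element $w$ is unique up to $W_{\mathfrak l}$, and we fix it by requiring that it preserve a set of positive roots of $\mathfrak l$. Choose basic invariants $y_1,\dots,y_r$ of $W_{\mathfrak l}$, of degrees $e_j$, with
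$$y_j(wx)=e^{2\pi i\eta_j}y_j(x),\qquad 0\le\eta_j<1.$$
Those of degree one are linear functions on the center of $\mathfrak l$.

The automorphism $\sigma$ fixes the Weyl vector, where the $df_i$ form a basis of $\mathfrak t^*$. Hence the numbers $e^{2\pi i\epsilon_i}$ are the eigenvalues of $\sigma$ on $\mathfrak t$. Likewise the $e^{2\pi i\eta_j}$ are the eigenvalues of $w$. Both lists are closed under complex conjugation.

We take a full regular singularity at $z=0$, so $\varphi$ is bounded there. The masses are the invariants of $\varphi(0)$ and of $\chi(\infty)$. Following the usual rule for punctures [16], the manifest flavor algebra $\mathfrak f$ is the Langlands dual of $\mathfrak g^\sigma\oplus\mathfrak l^w$, where $\sigma$ and $w$ act as pinned automorphisms. Its rank is
$$\operatorname{rk}\mathfrak f=r_0+r_\infty,\qquad r_0=\#\{i:\epsilon_i=0\},\qquad r_\infty=\#\{j:\eta_j=0\}.$$
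The Coulomb branch $\mathcal B$ of the conformal theory is the space of tuples $(\varphi_i)$ satisfying (3.1), with $\varphi(0)=0$ and $\chi(\infty)=0$.

### 3.2 A rank lemma

There are polynomials $F_i$ with $f_i(tT+\chi)=F_i(t,y(\chi))$. Set
$$J_{ij}=\frac{\partial F_i}{\partial y_j}(1,0).$$
The matrix $J$ is invertible, because $\mathfrak t/W_{\mathfrak l}\to\mathfrak t/W$ is a local isomorphism at $T$. By homogeneity, $\partial F_i/\partial y_j(t,0)=J_{ij}t^{d_i-e_j}$. Applying $w$ as well, we get
$$J_{ij}\ne0\quad\Longrightarrow\quad d_i\ge e_j\ \text{ and }\ \nu d_i-\epsilon_i\equiv\nu e_j-\eta_j.\tag{3.3}$$
Congruences of this kind are familiar from Springer's theory [13]. We also need the following sharper property.

**Lemma.** *For every integer $D$, the submatrix of $J$ with rows $d_i\le D$ and columns $e_j<D$ has linearly independent rows.*

*Proof.* Suppose that $F=\sum_{d_i\le D}c_if_i\ne0$ and $(cJ)_j=0$ whenever $e_j<D$. Then $D\ge2$. By (3.3), the nonzero vector $cJ$ is supported on the indices with $e_j=D$.

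Choose simple roots of $\mathfrak g$ that include simple roots of $\mathfrak l$. Let $E=\sum E_\alpha$ be the sum of the simple root vectors, and let $E'$ be the part of this sum in $\mathfrak l$. Grade $\mathfrak g$ by the height of roots. Regard $F$ as an invariant polynomial on $\mathfrak g$, and put $Y=\nabla F(T+E')$.

The vector $Y$ commutes with $T+E'$, hence with its semisimple part $T$. So $Y$ lies in $\mathfrak l$ and is the gradient of $F|_{\mathfrak l}$. Since every $y_j$ vanishes at $E'$,
$$Y=\sum_j(cJ)_j\,\nabla y_j(E').$$
Kostant's theorem [15] says that the gradients of the basic invariants are independent at a regular element. By homogeneity, $\nabla y_j(E')$ has height $e_j-1$. Hence $Y$ is nonzero and has pure height $D-1\ge1$.

Let $\mathfrak u$ be the span of the positive root vectors outside $\mathfrak l$. The operator $\operatorname{ad}(T+E')$ is invertible on $\mathfrak u$, so $T+E'+\mathfrak u$ is a single orbit of $\exp\mathfrak u$. Thus $T+E=\operatorname{Ad}(g)(T+E')$ for some $g\in\exp\mathfrak u$, and
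$$\nabla F(T+E)=\operatorname{Ad}(g)Y=Y+(\text{terms of height}>D-1).$$
On the other hand, $\nabla F(T+tE)$ is a polynomial in $t$ of degree at most $D-1$. By equivariance under the Cartan torus, its coefficient of $t^k$ has height $k$. So the extra terms vanish, and $Y=\nabla F(T+E)$. It follows that $Y$ commutes with $T+E$, and therefore with $E$.

Let $S$ be the set of simple roots that appear in the roots occurring in $Y$. It is nonempty, and it is proper because $Y\in\mathfrak l$. The Dynkin diagram is connected, so some simple root $\alpha\notin S$ is adjacent to $S$. The part of $[E,Y]$ whose weights involve $\alpha$ is $[E_\alpha,Y]$. Some root $\gamma$ occurring in $Y$ contains a neighbor of $\alpha$. Then $(\gamma,\alpha)<0$, so $\gamma+\alpha$ is a root and $[E_\alpha,Y]\neq0$. This contradicts $[E,Y]=0$. ∎

## 4 AD points from 6d ADE theory

### 4.1 The Coulomb branch and its spectrum

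Begin with the larger family in which $\varphi$ is bounded at zero and only the leading term at infinity is fixed:
$$\varphi_i=f_i(T)z^{\nu d_i}+\sum_{\substack{s\in\epsilon_i+\mathbb Z\\ 0\le s<\nu d_i}}u_{i,s}z^s,\qquad [u_{i,s}]=d_i-\frac s\nu>0.\tag{4.1}$$
Call this affine space $\mathcal A$. Since $J$ is invertible, the equations $F_i(z^\nu,y)=\varphi_i(z)$ have a unique solution at large $z$ with $y_j=o(z^{\nu e_j})$. It has an expansion
$$y_j(\varphi-Tz^\nu)=\sum_{\substack{s\in\eta_j+\mathbb Z\\ s<\nu e_j}}v_{j,s}(u)\,z^s,\qquad [v_{j,s}]=e_j-\frac s\nu.\tag{4.2}$$
The exponents lie in $\eta_j+\mathbb Z$ by uniqueness and $w$-equivariance. Each $v_{j,s}$ is weighted homogeneous, and hence polynomial in the $u$'s.

Condition (3.1) says that $v_{j,s}=0$ for $s>0$. These equations define the mass deformed family $\mathcal M\subset\mathcal A$. The masses are $u_{i,0}$ and $v_{j,0}$, and $\mathcal B\subset\mathcal M$ is their zero set.

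**Theorem 1.** *The functions $u_{i,s}$ with $s<\nu/2$ and $v_{j,s}$ with $s>-\nu/2$ are part of a homogeneous polynomial coordinate system on $\mathcal A$. In particular, $\mathcal M$ and $\mathcal B$ are affine spaces, the masses are independent, and the spectrum of $\mathcal B$ is (1.1). The number of operators of dimension $\Delta$ is*
$$N(\Delta)=\#\{j:\ e_j<\Delta,\ \nu(e_j-\Delta)\equiv\eta_j\}-\#\{i:\ d_i\le\Delta,\ \nu(d_i-\Delta)\equiv\epsilon_i\}.\tag{4.3}$$

*Proof.* All weights are positive, so a homogeneous change of variables with invertible linear part is triangular and has a polynomial inverse. It therefore suffices to show that the linear parts are independent in each dimension $\Delta>0$. Put
$$I=\{i:\nu(d_i-\Delta)\equiv\epsilon_i\},\qquad K=\{j:\nu(e_j-\Delta)\equiv\eta_j\}.$$
By (3.3), $J$ is block diagonal and $I\times K$ is one of its blocks. In particular $|I|=|K|$.

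For $i\in I$, let $U_i=u_{i,\nu(d_i-\Delta)}$, with $U_i=0$ if $d_i<\Delta$. For $j\in K$, let $V_j$ be the linear part of $v_{j,\nu(e_j-\Delta)}$. Linearizing $F_i(z^\nu,y)=\varphi_i$ gives $U=JV$. The part of $\mathcal A$ of dimension $\Delta$ is thus the subspace of $\mathbb C^K$ on which $(JV)_i=0$ for $d_i<\Delta$.

So it is enough to prove that the forms
$$(JV)_i\ \ (d_i<\Delta+\tfrac12),\qquad V_j\ \ (e_j>\Delta-\tfrac12)$$
are independent on $\mathbb C^K$. Let $D$ be the largest integer below $\Delta+\frac12$. The first forms have $d_i\le D$ and the second have $e_j\ge D$. Their independence follows from the Lemma.

The equations of $\mathcal B$ are therefore coordinates. Removing them gives (1.1), that is,
$$N(\Delta)=\#\{i\in I:d_i>\Delta\}-\#\{j\in K:e_j\ge\Delta\}.$$
This equals (4.3) because $|I|=|K|$. ∎

The sums over the spectrum are now easy. Let $\epsilon_i'\in(0,1]$ be congruent to $\epsilon_i$, and put
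$$P_i=d_i+\frac{1-2\epsilon_i'}{2\nu},\qquad Q_j=e_j+\frac{1-2\eta_j}{2\nu}.$$
Continue each progression in (1.1) to $-\infty$. The added terms cancel, since $|I|=|K|$ for every real $\Delta$. Summing the geometric series gives
$$\sum_\Delta e^{x\Delta}=\frac{\sum_ie^{xP_i}-\sum_je^{xQ_j}}{2\sinh(x/2\nu)}.\tag{4.4}$$
We have $\sum_i(d_i-1)=|R|/2$ and $\sum_j(e_j-1)=|R_{\mathfrak l}|/2$. Closure under conjugation gives $\sum\epsilon_i'=(r+r_0)/2$ and $\sum\eta_j=(r-r_\infty)/2$. The first two orders of (4.4) in $x$, together with (2.1), then give
$$2n=\nu\,(|R|-|R_{\mathfrak l}|)-\operatorname{rk}\mathfrak f,\tag{4.5}$$
$$24a=12c+3\nu\Big[\sum_i(P_i-\tfrac12)^2-\sum_j(Q_j-\tfrac12)^2\Big].\tag{4.6}$$

### 4.2 Relevant and marginal couplings

The couplings are the deformations of the growing part of $\varphi$ that keep its centralizer equal to $\mathfrak l$. A coupling of dimension $\delta\in[0,1)$ is a term $Cz^{\nu(1-\delta)}$, where $C$ lies in the center of $\mathfrak l$ and $wC=e^{2\pi i\nu(1-\delta)}C$. One coupling with $\delta=0$ is removed by rescaling $z$.

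**Theorem 2.** *$N(\Delta)=0$ for $\Delta\le1$. For $1<\Delta\le2$, $N(\Delta)$ equals the number of couplings of dimension $2-\Delta$.*

*Proof.* The first claim is immediate from (4.3). Let $\Delta=2-\delta$. The first term of (4.3) counts the linear invariants with $\eta_j\equiv-\nu(1-\delta)$. This is the multiplicity of the eigenvalue $e^{-2\pi i\nu(1-\delta)}$ of $w$ on the center of $\mathfrak l$. Since $w$ is real, the conjugate eigenvalue has the same multiplicity. The second term of (4.3) comes only from the quadratic Casimir. It is one for $\delta=0$ and zero otherwise. ∎

Thus every scale invariant singularity, together with a full puncture, passes the test of [1], however degenerate $T$ is.

### 4.3 Seiberg–Witten geometry

For smooth cameral curves the special geometry is standard [17]. Here the curve may be singular, or even nonreduced, at every point of $\mathcal B$, so we give a direct argument.

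Fix a generic $u\in\mathcal B$ and a branch of $\varphi$. Let $\mathfrak a\subset\mathfrak t$ be the smallest intersection of root hyperplanes that contains its values. When $\varphi(z)$ is generically regular, $\mathfrak a=\mathfrak t$.

Continuation of $\varphi$ along a loop is given by an element of $W\langle\sigma\rangle$. This element preserves $\mathfrak a$ and is uniquely determined on it. We obtain a finite group $\Gamma\subset GL(\mathfrak a)$ and a smooth compact Galois cover $\Sigma\to\mathbb P^1$ with group $\Gamma$. The root lattice and the Killing form make
$$H=(H^1(\Sigma)\otimes\mathfrak a)^\Gamma$$
a polarized Hodge structure of weight one. Its part $H^{1,0}$ consists of the equivariant $\mathfrak a$-valued holomorphic differentials.

The form $\lambda=\varphi\,dz/z$ is holomorphic above $z=0$, because $\varphi$ vanishes there. Above infinity it differs from $d(Tz^\nu/\nu)$ by a holomorphic form. So it has no residues and defines a class in $H$.

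**Theorem 3.** *At a generic point of $\mathcal B$, differentiation of $\lambda$ is an isomorphism $T_u\mathcal B\to H^{1,0}$. The periods of $\lambda$ therefore define a scale invariant special Kähler structure on a dense open subset of $\mathcal B$.*

*Proof.* Near a generic $u$ the branch points stay distinct and their monodromies are constant. The curves $\Sigma$ then form a smooth family. For a tangent vector $\delta$, the derivative of the class of $\lambda$ is represented by $\delta\varphi\,dz/z$, with the derivative taken at fixed $z$.

This form is holomorphic. Above $0$ and $\infty$ this holds because $\delta\varphi$ vanishes there. At a moving branch point, write $z=z_0(u)+\xi^k$. Then $\varphi$ is holomorphic in $(u,\xi)$, and
$$\delta\varphi\,dz=(\delta\varphi)|_{\xi}\,dz-\delta z_0\,\partial_\xi\varphi\,d\xi$$
has no pole. The map is injective, since $\delta\varphi_i=df_i(\varphi)(\delta\varphi)$.

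Conversely, let $\psi\,dz/z\in H^{1,0}$, and define $\delta\varphi_i=df_i(\varphi)(\psi)$. By equivariance this function has the same monodromy as $\varphi_i$. At a finite branch point, $\psi=O(|z-z_0|^{-1+1/k})$, so $\delta\varphi_i$ has no pole. It vanishes at $z=0$, because $\psi$ does.

At infinity $\psi\to0$, so $\delta\varphi_i=o(z^{\nu d_i})$ and $\delta y_j=dy_j(\chi)(\psi)\to0$. Thus $\delta$ is a tangent vector to $\mathcal A$ that satisfies the linearized equations of $\mathcal B$. By Theorem 1 it is tangent to $\mathcal B$. The map $\mathfrak a\to\mathfrak t/W$ is an immersion at every point that lies on no further root hyperplane, so $\delta\varphi=\psi$. This proves surjectivity.

The $A$-periods are now local coordinates. The derivatives of the $B$-periods form the period matrix of $H$, which is symmetric with positive imaginary part. All periods have dimension one. ∎

### 4.4 Central charges $a$ and $c$

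We compute $[\mathrm{Disc}]$ by counting nodes of the Seiberg–Witten threefold, with one hypermultiplet for each node. For isolated singularities this count is due to Xie and Yau [18]. We replace their Milnor number by a localization on the $z$-sphere.

Take the $f_i$ to be the parameters of the versal deformation $\mathcal F(x_1,x_2,x_3;f)=0$ of the ADE surface singularity [19]. The polynomial $\mathcal F$ has weight $h$, and $f_r$ is its constant term. If $w_1,w_2,w_3$ are the weights of the $x$'s, then $\prod_a(h/w_a-1)=r$.

Pass to a coordinate $\tau=z^{1/M}$ in which all exponents are integers. Let $Z\subset\mathbb P^1_\tau\times\mathcal M$ be the cycle obtained by eliminating $x$ from
$$\mathcal F=\partial_{x_1}\mathcal F=\partial_{x_2}\mathcal F=\partial_{x_3}\mathcal F=z\partial_z\mathcal F=0,\qquad f_i=\varphi_i(z).\tag{4.7}$$
For $z\ne0,\infty$, these equations describe the singular points of the threefold.

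Near infinity, the singularities of the surface are those of the versal deformations for the factors $\mathfrak l_k$, with parameters $y_j(z)$. This follows from the local isomorphism $\mathfrak t/W_{\mathfrak l}\to\mathfrak t/W$. We extend $Z$ across $\tau=\infty$ by imposing (4.7) on those deformations.

**The cycle has codimension two.** Suppose first that we are not in twisted $A_{2N}$. Then $\epsilon_r=0$, and $u_{r,0}$ is a coordinate on $\mathcal M$ by Theorem 1. The total space $\mathcal F=0$ in $(x,\tau,u)$ is therefore smooth at the origin, and by scaling it is smooth everywhere. So the generic threefold is smooth. Generic masses are regular, so they give no solution at $\tau=0$ or $\infty$ either. Hence $Z$ does not dominate $\mathcal M$.

A fiber of $Z\to\mathcal M$ is infinite only if some root vanishes identically on $\varphi$. This puts the masses at both ends on walls, which is a condition of codimension two. It follows that $Z$ has codimension two. For twisted $A_{2N}$ we assume that the generic threefold is smooth, and the rest of the argument is unchanged.

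**Localization.** Scaling has two fixed points on $\mathbb P^1_\tau\times\mathcal M$, with tangent weights $\pm1/(M\nu)$ along the sphere. At $\tau=0$, the equivariant class of $Z$ is the product of the weights of the equations (4.7), divided by the weights of the eliminated variables:
$$h^2\prod_a\frac{h-w_a}{w_a}=h^2r=h|R|.$$
At $\tau=\infty$ it is $\sum_kh_k|R_k|$, where $R_k$ is the root system of $\mathfrak l_k$. We apply the fixed point formula and divide by the degree $M$ of the cover. The image of $Z$ in $\mathcal M$ is then defined by a polynomial of dimension
$$\nu\Big(h|R|-\sum_kh_k|R_k|\Big).\tag{4.8}$$

**The punctures.** The field $z\partial_z$ vanishes at the punctures. Hence $Z$ contains a component for each wall of the flavor Weyl group. Let $\mu$ be the mass transverse to a wall, and let $z'$ be the local coordinate, taken on a cover if the monodromy permutes the roots. The local model is
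$$x_1^2+x_2^2+x_3^2=\mu^2+uz'.$$
It contributes a factor $\mu^2$ although the threefold is smooth. We therefore remove $\mu^2$ for each wall, which subtracts $\dim\mathfrak f-\operatorname{rk}\mathfrak f$ from (4.8).

A twisted $A_{2k}$ factor also has walls with local model $x_1x_2=x_3^3-\mu^2x_3+uz^{1/2}$. Such a wall contributes $\mu^3$, so one power of $\mu$ remains. We keep it. It is the contribution of the fundamental half-hypermultiplet that accounts for the global anomaly of this puncture [20].

We obtain
$$[\mathrm{Disc}]=\nu\Big(h|R|-\sum_kh_k|R_k|\Big)-\dim\mathfrak f+\operatorname{rk}\mathfrak f.$$
Adding (4.5) and using $(h+1)|R|=h\dim\mathfrak g$, and the same identity for each $\mathfrak l_k$, gives (1.2). Then (4.6) gives $a$.

In classical types, expressions for $c$ as a sum of current algebra central charges were found by other methods in [9, 11]. Formula (1.2) has the same shape.

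### 4.5 Other regular singularities and gauging

A smaller regular singularity constrains only the polar coefficients $u_{i,s}$ with $0<s<d_i$. Partially closing the flavor symmetry at infinity constrains only the $v_{j,s}$ with $-e_j<s<0$. If $\nu\ge2h$, Theorem 1 shows that all these coefficients are independent coordinates on $\mathcal B$. Any pair of nilpotent labels can then be imposed by substituting the local data of the corresponding punctures [16]. The rest of the spectrum is unchanged.

Next, deform $T$ slightly to a solution $T'$ of (3.2) with monodromy in $wW_{\mathfrak l}$. Suppose that $T'$ has a nonzero component in each $\mathfrak l_k$. Let $\mathfrak k$ be the semisimple part of the flavor algebra at infinity for $T$. Formula (1.1) telescopes:
$$\operatorname{Spec}(\mathfrak g,T')=\operatorname{Spec}(\mathfrak g,T)\ \sqcup\ \{\text{Casimir degrees of }\mathfrak k\}\ \sqcup\ \operatorname{Spec}([\mathfrak l,\mathfrak l],T').$$
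In the last term $w$ plays the role of $\sigma$. A cycle of $\ell$ factors permuted by $w$ counts as one factor with slope $\ell\nu$. Similarly, (1.2) gives
$$12c(\mathfrak g,T')=12c(\mathfrak g,T)+2\dim\mathfrak k+12c([\mathfrak l,\mathfrak l],T').$$
These are the spectrum and central charge obtained by gauging $\mathfrak k$. This supports, in all types, the weak coupling limits proposed in [7, 8].

## 5 AD points from 6d $E$-type theory

Write $\nu=p/m$ in lowest terms. Without a twist, (3.2) has a solution exactly when $m$ divides some degree. It has a regular solution exactly when $m$ divides one of the following numbers [13]:

- $8$, $9$ or $12$ for $E_6$;
- $14$ or $18$ for $E_7$;
- $20$, $24$ or $30$ for $E_8$.

Ten denominators remain. Twisted $E_6$, where $W\sigma=-W$, adds $m=10$. These eleven series cannot be reached by degenerating a regular semisimple singularity of the same pole order.

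The table gives them for generic $T$. The column $w$ names, in Carter's notation, an element with a maximal eigenspace.

| $\mathfrak g$ | $m$ | $w$ | $[\mathfrak l,\mathfrak l]$ | flavor at $\infty$ | $2n$ | $12c$ | spectrum for $p=1$ |
|---|---|---|---|---|---|---|---|
| $E_6$ | 5 | $A_4$ | $A_1$ | $su(2)\oplus u(1)$ | $14p-8$ | $186p-82$ | 3, 4, 7 |
| ${}^2E_6$ | 10 | $-A_4$ | $A_1$ | $su(2)$ | $7p-5$ | $93p-55$ | 4 |
| $E_7$ | 4 | $D_4(a_1)$ | $3A_1$ | $su(2)^3$ | $30p-10$ | $594p-142$ | 2, 4, 4, 6, 6, 6, 8, 10, 10, 14 |
| $E_7$ | 5 | $A_4$ | $A_2$ | $su(3)\oplus u(1)$ | $24p-10$ | $474p-142$ | 3, 4, 5, 7, 8, 9, 13 |
| $E_7$ | 8 | $D_5$ | $3A_1$ | $su(2)^2$ | $15p-9$ | $297p-139$ | 4, 6, 10 |
| $E_7$ | 10 | $-A_4$ | $A_2$ | $su(2)$ | $12p-8$ | $237p-136$ | 4, 8 |
| $E_7$ | 12 | $E_6$ | $3A_1$ | $su(2)$ | $10p-8$ | $198p-136$ | 6 |
| $E_8$ | 7 | $A_6$ | $A_1$ | $su(2)\oplus u(1)$ | $34p-10$ | $1062p-252$ | 3, 4, 5, 6, 7, 9, 10, 11, 13, 16, 17, 23 |
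| $E_8$ | 9 | $E_6(a_1)$ | $A_2$ | $su(3)$ | $26p-10$ | $824p-256$ | 3, 5, 6, 9, 11, 12, 15, 21 |
| $E_8$ | 14 | $-A_6$ | $A_1$ | $su(2)$ | $17p-9$ | $531p-251$ | 4, 6, 10, 16 |
| $E_8$ | 18 | $-E_6(a_1)$ | $A_2$ | $su(2)$ | $13p-9$ | $412p-251$ | 6, 12 |

To find $\mathfrak l$, note that roots are rational. A root vanishes on the eigenspace exactly when it vanishes on the sum of its Galois conjugates. That sum is the span of a root subsystem. The subsystem is $D_4$ for $E_7$ with $m=4,8,12$, and otherwise it is the $A_4$, $A_6$ or $E_6$ named in the column $w$. The roots of $\mathfrak l$ are those orthogonal to it.

On the orthogonal complement, the listed element acts as $\pm1$, except in two rows. For $E_7$ with $m=8$ it exchanges two of the three $A_1$ factors, and for $m=12$ it permutes them cyclically. This determines the $\eta_j$. The last three columns then follow from (4.5), (1.2) and (1.1).

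As an example with fractional dimensions, take $E_6$ with $\nu=2/5$. The first set in (1.1) has thirteen elements, and the second is $\{\frac12,1,2\}$. The spectrum is
$$\tfrac32,\ \tfrac52,\ 3,\ \tfrac72,\ 4,\ \tfrac92,\ \tfrac{11}2,\ \tfrac{13}2,\ 7,\ \tfrac{19}2 .$$
The theory has $\mathfrak f=e_6\oplus su(2)\oplus u(1)$ and one coupling, of dimension $\frac12$. Its central charges are $12c=290$ and $24a=545$.

## 6 Comparison with known examples

For $\mathfrak g=A_1$ and $\nu=(N+2)/2$, formula (1.2) gives $c=N/4+1/6$ for even $N$ and $c=(N+1)/4$ for odd $N$. These are the values for $(A_1,D_{N+2})$ in [1].

For untwisted regular $T$ and $\nu=p/h$, it gives $12c=(p-1)\dim\mathfrak g-r_\infty$, as for $D_p(G)$ [4]. For twisted $A_{2N}$ with $\nu=(2k+3)/(4N+2)$ in lowest terms, it gives $12c=N(4N+4Nk+4k+5)$, in agreement with [5, 22].

For a degenerate example, take $\mathfrak g=A_{N-1}$ and let $T$ have eigenvalue multiplicities $(N-1,1)$. At $\nu=1$ we find $n=0$ and $12c=N(N-1)$, which describes a free bifundamental. At $\nu=2$ we find the spectrum $\frac32,\frac52,\dots,N-\frac12$ and $12c=4N(N-1)$, which are the data of $D_2(SU(2N-1))$.

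The exceptional series give an independent test. The rank $N$ Minahan–Nemeschansky theory has spectrum $\Delta,2\Delta,\dots,N\Delta$, with $\Delta=4$ for $E_7$ and $\Delta=6$ for $E_8$. Its central charge, computed holographically in [21], is
$$12c=3N^2\Delta+9N(\Delta-1)-1.$$
Four rows of the table at $p=1$ reproduce these data:

| $(\mathfrak g,m)$ | $\mathfrak f$ | spectrum | $12c$ | matching theory |
|---|---|---|---|---|
| $({}^2E_6,10)$ | $f_4\oplus su(2)$ | 4 | 38 | rank one $E_7$ |
| $(E_7,12)$ | $e_7\oplus su(2)$ | 6 | 62 | rank one $E_8$ |
| $(E_7,10)$ | $e_7\oplus su(2)$ | 4, 8 | 101 | rank two $E_7$ |
| $(E_8,18)$ | $e_8\oplus su(2)$ | 6, 12 | 161 | rank two $E_8$ |

In each row $\mathfrak f$ is a subalgebra of the known flavor symmetry, and at rank two it is the whole symmetry. The last two rows also test the treatment of twisted $A_2$ walls in section 4.4.

## 7 Conclusion

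We have extended the construction of [1] to every scale invariant irregular singularity of every ADE theory, with any twist and a full regular singularity. The Coulomb branch is always freely generated, carries a special Kähler structure, and passes the pairing test. Its spectrum and central charges depend only on $\mathfrak g$, the slope $\nu$, the centralizer $\mathfrak l$ and the monodromy. Several questions remain.

a. For smaller regular singularities with $\nu<2h$, the local constraints need not be independent. We have not decided which of these configurations define good theories.

b. The identities of section 4.5 concern spectra and central charges. It would be useful to derive the same weak coupling limits from the degeneration of the periods.

c. The Higgs branches, three dimensional mirrors and chiral algebras of the exceptional series remain to be found. They would show whether some members also arise from known theories by Higgsing.
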